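\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\bA}{\mathbf{A}}

\begin{document}

\title[The Eyral--Oka pair of sextics]{A short computation of the groups of the Eyral--Oka pair of sextics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14H30 (14H20, 14H45, 14H50).}

\keywords{Plane sextic; Fundamental group; Zariski pair; Braid monodromy.}

\begin{abstract}
C. Eyral and M. Oka gave the first explicit Alexander--equivalent Zariski pair of irreducible sextics, by showing that two curves with singularities $\bA_9\oplus 2\bA_4$ have groups $\mathbb{Z}/6\mathbb{Z}$ and $\mathbb{D}_{10}\times(\mathbb{Z}/3\mathbb{Z})$. We give a short proof of their theorem. It needs no figure, no numerical approximation and no classification result, and it can be checked by hand.
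\end{abstract}

\maketitle

\section{Introduction}

Denote by $\mathcal{M}(\Sigma,d)$ the space of reduced curves of degree $d$ in $\CP$ with set of singularities $\Sigma$, taken modulo $\mathrm{PGL}(3,\mathbb{C})$. Two irreducible curves $C$, $C'$ in this space form a \emph{Zariski pair} when $(\CP,C)$ is not homeomorphic to $(\CP,C')$. (The general definition \cite{A} also contains a condition on regular neighbourhoods, which is automatic for irreducible curves.) The embedded topology is constant on each connected component of $\mathcal{M}(\Sigma,d)$ (cf.~\cite{Di}), so such a pair exhibits two components.

The classical example, which goes back to O. Zariski \cite{Z}, is detected by the generic Alexander polynomial. A pair that this polynomial fails to detect is called \emph{Alexander--equivalent}. Such pairs were found by E. Artal Bartolo and J. Carmona Ruber \cite{AC} among reducible curves, and by M. Oka \cite{O2} among irreducible ones. A. Degtyarev \cite{D1} showed by arithmetic means that they occur among irreducible sextics, and C. Eyral and M. Oka \cite{EO1} then wrote down an example (see \cite{EO2} for others). The purpose of this note is to give a simpler proof of the theorem of \cite{EO1}.

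\section{Statement of the result}\label{statement}

We write $(X:Y:Z)$ for the points of $\CP$ and put $x=X/Z$, $y=Y/Z$. The curves $C$ and $C'$ of \cite{EO1} are the closures of $\{f=0\}$ and $\{f'=0\}$, where
\begin{align*}
364\,f={}&369y^6+(364x-788)y^5+(414x^2-740x+470)y^4\\
&+(174x^3-510x^2+388x-52)y^3\\
&+(101x^4-188x^3+98x^2-12x+1)y^2\\
&+(10x^5-22x^4+14x^3-2x^2)y+x^6-2x^5+x^4,\\[4pt]
9\,f'={}&-12y^6+(-8x^2+36x+9)y^4\\
&+(-4x^4+26x^3-42x^2-18x)y^2\\
&+x^6+2x^5-17x^4+18x^3+9x^2.
\end{align*}
Let $F$ and $F'$ be the homogenizations of $f$ and $f'$. As usual, $\bA_n$ is the singularity type of $x^2+y^{n+1}=0$, and $\mathbb{D}_{10}$ is the dihedral group with $10$ elements.

\begin{theorem}[Eyral--Oka]\label{main}
The curves $C$ and $C'$ are irreducible sextics with set of singularities $\bA_9\oplus2\bA_4$, and
\[
\pi_1(\CP\setminus C)\simeq\mathbb{Z}/6\mathbb{Z},\qquad
\pi_1(\CP\setminus C')\simeq\mathbb{D}_{10}\times(\mathbb{Z}/3\mathbb{Z}).
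\]
Consequently they form an Alexander--equivalent Zariski pair, and the moduli space of irreducible sextics with these singularities is disconnected.
\end{theorem}

The singularities and the groups are determined in Sections \ref{abelian} and \ref{nonabelian}. The other assertions follow quickly. If one of the curves were a union of curves of degrees $d$ and $6-d$, these would meet only at the $\bA_9$ point, so $d(6-d)=5$. The tangent line at that point ($Y=0$ for $C$ and $X=0$ for $C'$) would then be a component, which it is not. Next, the generic Alexander polynomial of an irreducible sextic is the characteristic polynomial of the deck transformation on $H_1(M;\mathbb{C})$, where $M$ is the $6$--fold cyclic cover of the complement \cite{L,R}. Both groups being finite, both polynomials equal $1$. As the groups differ, the last sentence of the theorem follows.

Let us compare the proof with the earlier ones. In \cite{EO1}, six roots are followed around seven singular lines of a pencil for $C$, and around eight for $C'$. The lines are located numerically, and one step requires a resultant and \texttt{Maple}. The group of $C'$ is also given by Degtyarev's work \cite{D2}. There the sextic is divided by an involution, the monodromy of the resulting trigonal curve together with the branch section is read from real pictures, and the group of the trigonal curve is taken from \cite{D3}. The group of $C$ is given by A. Akyol and Degtyarev \cite[Corollary 2.9]{AD}, once one knows that it has no dihedral quotient. That result rests on the classification of sextics by means of $K3$ surfaces, and on earlier computations for more singular curves.

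Our main observation concerns $C$. The tangent line at the $\bA_9$ point passes through an $\bA_4$ point. If we project from the latter, all the generators come from a neighbourhood of the $\bA_9$ point, and one further relation makes them commute. The intermediate value theorem supplies this relation. Projection from a double point, and the use of the linear coefficient of a real quartic to control its non--real roots, appear in \cite{D4}.

For $C'$ we follow Degtyarev \cite{D2} in dividing by the involution. The quartic model of the quotient, and the remark that one singular line may be ignored, are also found in \cite{D2}. We choose the chart so that the branch curve drops out of the computation, by a special case of Oka's results on cyclic coverings \cite{O1} which we reprove (Lemma \ref{cover}). Two singular lines and the behaviour at infinity then suffice. The change of generators that bounds the order by $30$ comes from \cite{EO1}.

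We shall use the following standard facts (see \cite{Z,vK,Di}). Let $P(s,t)$ be a reduced polynomial whose leading coefficient in $t$ is constant, and let $S\subset\mathbb{C}$ be the zero set of its discriminant in $t$.

\begin{enumerate}
\item[(a)] (Zariski--van Kampen.) Fix $s_*\notin S$, and let $\Pi$ be the fundamental group of the line $s=s_*$ minus the roots of $P$. The motion of the roots along a loop $\gamma$ in $(\mathbb{C}\setminus S,s_*)$ gives an automorphism $m_\gamma$ of $\Pi$. The group $\pi_1(\mathbb{C}^2\setminus\{P=0\})$ is the quotient of $\Pi$ by all the \emph{monodromy relations} $m_\gamma(\xi)=\xi$. If some roots make a rigid full turn in a disc containing no other root, the loops in this disc get conjugated by its boundary.

\item[(b)] If $t_0$ is a double root of $P(\eta,\cdot)$, then near $(\eta,t_0)$ the curve is given by $(t-\varphi(s))^2=(s-\eta)^k\psi(s)$, with $\psi(\eta)\ne0$. The point is smooth if $k=1$ and of type $\bA_{k-1}$ otherwise. The two roots make $k$ half--turns as $s$ goes around $\eta$. For the standard lassos $\xi$, $\xi'$ around them, the resulting relations amount to
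\[
\xi=\xi'\quad\text{if }k=1,\qquad \xi\xi'\xi\xi'\xi=\xi'\xi\xi'\xi\xi'\quad\text{if }k=5.
\]
If the other roots are simple, $k$ is the order of the discriminant at $\eta$. Every simple zero of the discriminant arises in this way.

\item[(c)] The group of a projective curve is the quotient of the group of its affine part by a meridian of the line at infinity. For an irreducible sextic, its abelianization is $\mathbb{Z}/6\mathbb{Z}$.

\item[(d)] If $g=0$ and $l=0$ are smooth germs with intersection number $m$, then $g^2+(\text{unit})\,l^5=0$ is of type $\bA_{5m-1}$. Indeed, in local coordinates $(z,g)$ the weighted principal part is $g^2+cz^{5m}$, with $c\neq0$.
\end{enumerate}

\section{Fundamental group of $\CP\setminus C$}\label{abelian}

Put $W=Z-X$. Expanding, one checks that
\begin{equation}\label{formC}
364\,F=G^2+2048\,Y^5L,
\end{equation}
where
\begin{align*}
G&=YW^2-(X^2+4XY+26Y^2)W+12XY^2-103Y^3,\\
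L&=X-3W-5Y.
\end{align*}

\begin{lemma}\label{singC}
The singular points of $C$ are $(0:0:1)$, of type $\bA_9$, and $(1:0:1)$ and $(0:1:1)$, of type $\bA_4$.
\end{lemma}

We postpone this verification to the end of the section. By (c), it is enough to show that the complement of $C$ in the chart $W=1$ has an abelian group. In this chart, $s=Y$ and $t=X-6Y^2+2Y$ are global coordinates. Completing the square in $G$ turns (\ref{formC}) into
\[
P(s,t)=\bigl(t^2-h(s)\bigr)^2+2048\,s^5\,(t+6s^2-7s-3),
\]
where $h(s)=s-22s^2-127s^3+36s^4$.

For small $s$, write $h(s)=\sigma^2$, so that $s=\sigma^2+O(\sigma^4)$. Then
$P(s,\pm\sigma+z\sigma^4)=\sigma^{10}(4z^2-6144+O(\sigma))$. The four roots therefore form two pairs
\begin{equation}\label{roots}
\sigma\pm c\sigma^4+O(\sigma^5),\qquad -\sigma\pm c\sigma^4+O(\sigma^5),\qquad c=16\sqrt6.
\end{equation}
Let $s_*<0$ correspond to $\sigma=i\varepsilon$, with $\varepsilon>0$ small. By (\ref{roots}), for $s_*\le s<0$ there is one root in each open quadrant of the $t$--plane.

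Take a large real base point $t=R$. Let $\alpha$, $\beta$, $\omega$, $\omega'$ be the counter--clockwise boundaries of the parts of the disc $|t|\le R$ lying in the first quadrant, the fourth quadrant, the upper half--plane and the lower half--plane, respectively. These loops generate $\Pi$, and $\omega\omega'$ is the circle $|t|=R$.

\subsection*{A monodromy relation on the negative axis}
Since $h(-1)=140$, we have
\[
P(-1,\sqrt{140})=-2048\,(\sqrt{140}+10)<0,
\]
so $P(-1,\cdot)$ has a real root. Let $\eta<s_*$ be the largest negative number for which $P(\eta,\cdot)$ has a real root. For real $s$ and $\tau$, the imaginary part of $P(s,i\tau)$ is $2048\,s^5\tau$. Hence no root meets either axis while $\eta<s<0$, and each root stays in its quadrant.

A real root $t_0$ of $P(\eta,\cdot)$ is thus the limit of two conjugate roots, and so it is multiple. It is not $0$, because $P_t(\eta,0)=2048\,\eta^5\ne0$. The change $t\mapsto-t$ preserves (\ref{roots}), so we may assume that the sign of $t$ was chosen to make $t_0>0$. Then exactly two roots tend to $t_0$, those of the first and fourth quadrants. The point $(\eta,t_0)$ is smooth, since the singular points in our chart have $s=0$ or $s=1$. By (b),
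\begin{equation}\label{tangent}
\alpha=\beta.
\end{equation}

\subsection*{Monodromy relations at $s=0$}
Enclose the two pairs (\ref{roots}) in the discs $D_\pm$ with centres $\pm\sigma$ and radius $\varepsilon/2$. For $\sigma=i\varepsilon$, join $R$ to the rightmost point of each disc by a segment. Up to homotopy, $\alpha$ and $\omega$ are then the lasso around the right--hand root in $D_+$ and the boundary of $D_+$. The same holds for $\beta$, $\omega'$ and $D_-$.

Let $\sigma=i\varepsilon e^{i\theta}$, $0\le\theta\le\pi$, so that $s$ goes once around $0$. The disc $D_-$ is translated to the initial position of $D_+$. It passes on the right and $D_+$ passes on the left, so the segment from $R$ to the rightmost point of $D_-$ never meets a root. Meanwhile $\sigma^4$ makes two full turns, and so do the two roots inside $D_-$. Therefore
\[
\omega'=\omega,\qquad \beta=\omega^{\pm2}\,\alpha\,\omega^{\mp2};
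\]
the sign will not matter. With (\ref{tangent}), this shows that the group is generated by $\alpha$ and $\omega$, and that $\omega^2$ is central.

Now let $\theta$ run from $0$ to $2\pi$. Each pair makes four full turns about its centre. The motion thus consists of one rigid full turn of the whole configuration and three more full turns of each pair in its disc. The rigid turn acts as conjugation by $\omega\omega'=\omega^2$, which is central. The monodromy relation for $\alpha$ therefore says that $\alpha$ commutes with $\omega^3$. As it also commutes with $\omega^2$, it commutes with $\omega$. The group is abelian, and
\[
\pi_1(\CP\setminus C)\simeq\mathbb{Z}/6\mathbb{Z}.
\]

\begin{proof}[Proof of Lemma \ref{singC}]
On the line $Y=0$ we have $G=-X^2W$. So this line meets $C$ only at $(0:0:1)$ and $(1:0:1)$, where it meets the cubic $G=0$ with multiplicities $2$ and $1$. At both points the cubic is smooth and $L\ne0$. By (d), they are of types $\bA_9$ and $\bA_4$.

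Now set $Y=1$ and use the coordinates $(X,W)$. By (\ref{formC}), the points of $C$ with $GL=0$ are smooth. Elsewhere $C$ is the level set $G^2/L=-2048$, and the Jacobian ideal of $G^2/L$ is generated by
\[
G_W+3G_X=10-4X-X^2-(6X+10)W\quad\text{and}\quad 2LG_X-G.
\]
The first generator defines the graph $W=(10-4X-X^2)/(6X+10)$, and on this graph
\[
2LG_X-G=\frac{5X^4(6X+25)}{(6X+10)^2}.
\]
For $X=-25/6$, the number $G$ is rational while $-2048L=2^{11}\cdot263/36$ is not a rational square, so the point is not on $C$. For $X=0$ we get $W=1$, $G=-128$, $L=-8$. This point lies on $C$ and has Milnor algebra $\mathbb{C}[X]/(X^4)$, so it is of type $\bA_4$.
\end{proof}

\section{Fundamental group of $\CP\setminus C'$}\label{nonabelian}

We work in the chart $X=1$, with the coordinates $b=3(1-Z)$ and $v=Y$. Expanding, one checks that
\begin{equation}\label{formCp}
81\,F'(1,v,1-b/3)=p(b,\,3v^2+b-3),
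\end{equation}
where
\[
p(b,u)=\bigl((1-b)u+b\bigr)^2-4u^2(u+b).
\]
(Up to the sign of $u$, this is the cubic attached to Tate's normal form of an elliptic curve with a point of order $5$.) Thus the affine part of $C'$ is the preimage of the quartic $\Gamma=\{p=0\}$ under the map $q(b,v)=(b,3v^2+b-3)$.

The discriminant of $p$ in $u$ is
\[
16\,b^5\,(b^2-11b-1).
\]
Its zeros are $0$ and $\eta_\pm=(11\pm5\sqrt5)/2$. Since $p(0,u)=u^2(1-4u)$, fact (b) applies with $k=5$ at $b=0$, and it applies with $k=1$ at $b=\eta_\pm$. Near $b=\infty$ we use
\[
\tilde p(a,w)=a^6\,p(1/a,w/a^2)=\bigl((a-1)w+a^2\bigr)^2-4w^2(w+a).
\]
Its discriminant is $16a^5(1-11a-a^2)$, and $\tilde p(0,w)=w^2(1-4w)$. So (b) applies to $\tilde p$ at $a=0$, again with $k=5$.

The branch line $b=u+3$ of $q$ meets $\Gamma$ in four distinct points. Indeed,
\begin{align*}
p(u+3,u)&=u^4-6u^3-17u^2-6u+9\\
&=(u^2-3)^2+u^2-6u(u+1)^2
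\end{align*}
is positive for $u\le0$ and negative at $u=1$. By Descartes' rule it has two simple positive roots and a pair of non--real ones.

\begin{lemma}\label{singCp}
The set of singularities of $C'$ is $\bA_9\oplus2\bA_4$. The $\bA_9$ point is $(0:0:1)$, with tangent $X=0$.
\end{lemma}

This too is checked at the end of the section.

\begin{lemma}[cf.~\cite{O1}]\label{cover}
The map $q$ induces an isomorphism from $\pi_1(\mathbb{C}^2\setminus C')$ onto $\pi_1(\mathbb{C}^2\setminus\Gamma)$.
\end{lemma}

\begin{proof}
The polynomial $Q(\lambda,b)=p(b,3\lambda+b-3)$ is monic of degree $4$ in $b$, and its roots are simple for $\lambda=0$. The curves $\Gamma$ and $C'$ are given by $Q(\lambda,b)=0$ and $Q(v^2,b)=0$. Apply (a) to both, with the base lines $\lambda=0$ and $v=0$, which $q$ identifies. The monodromy along a loop in the $v$--line equals the monodromy along its image under $\lambda=v^2$. Every polygonal loop based at $\lambda=0$ is the image of a loop based at $v=0$. Hence the two groups are the same quotient of the same free group.
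\end{proof}

For $\eta_-<b<0$ the discriminant is positive, so $p(b,\cdot)$ has three real roots $u_1<u_2<u_3$. Fix $b_*$ in this interval. In the line $b=b_*$, let $\xi_1,\xi_2,\xi_3$ be the counter--clockwise lassos around the roots, with straight tails from a base point far up in the upper half--plane. They generate the free group $\Pi$, and $\rho=\xi_1\xi_2\xi_3$ is a large circle.

In the $(b,v)$--plane, the line $b=b_*$ meets the line at infinity at $(0:1:0)\notin C'$. A large circle in it is therefore the inverse of a meridian of the line at infinity, and $q$ maps this circle to $\rho^2$. By (c) and Lemma \ref{cover},
\begin{equation}\label{quotient}
\pi_1(\CP\setminus C')\simeq\pi_1(\mathbb{C}^2\setminus\Gamma)\big/\langle\!\langle\rho^2\rangle\!\rangle.
\end{equation}

\subsection*{Monodromy relations at $b=0$ and $b=\eta_-$}
As $b\to0$, the roots $u_1$, $u_2$ tend to $0$ and $u_3$ tends to $1/4$. To see which roots merge at $\eta_-$, note that
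\[
p(b,b^2-b)=b^5(4-3b)<0\qquad\text{for all } b<0.
\]
The cubic $p(b,\cdot)$ is negative exactly on $(u_1,u_2)\cup(u_3,\infty)$. So $u_1<b^2-b<u_2$ for $b$ near $0$, and by continuity this holds on all of $[\eta_-,0)$. Hence it is $u_2$ and $u_3$ that merge at $\eta_-$. By (b) and (\ref{quotient}), the following relations hold in $\pi_1(\CP\setminus C')$:
\begin{equation}\label{relations}
\xi_1\xi_2\xi_1\xi_2\xi_1=\xi_2\xi_1\xi_2\xi_1\xi_2,\qquad \xi_2=\xi_3,\qquad \rho^2=e.
\end{equation}

Put $\mu=\xi_2\xi_1\xi_2$ and $\nu=\xi_1\xi_2$. These elements generate the group, since $\xi_1=\nu^2\mu^{-1}$. The first relation reads $\mu\nu\mu=\nu^4$, and $\mu^2=e$ because $\mu$ is conjugate to $\rho$. Conjugating twice by $\mu$ gives $\nu=\nu^{16}$. So $\langle\nu\rangle$ is a normal subgroup of order at most $15$ and index at most $2$, and the group has at most $30$ elements.

\subsection*{Monodromy relations at $b=\infty$}
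Choose two distinct reflections $r,r'\in\mathbb{D}_{10}$, and define $\chi\colon\Pi\to\mathbb{D}_{10}\times(\mathbb{Z}/3\mathbb{Z})$ by
\[
\chi(\xi_1)=(r,1),\qquad \chi(\xi_2)=\chi(\xi_3)=(r',1),
\]
the second factor being written additively. The image maps onto both factors, whose orders are coprime, so $\chi$ is onto. It remains to see that $\chi$ factors through (\ref{quotient}).

Clearly $\chi(\rho^2)=e$. Any two reflections $r_1,r_2\in\mathbb{D}_{10}$ satisfy $(r_1r_2)^5=e$, that is, $r_1r_2r_1r_2r_1=r_2r_1r_2r_1r_2$. Every lasso is conjugate to some $\xi_j$, so $\chi$ respects the relation of (b) with $k=5$ for \emph{any} two lassos. In particular $\chi$ respects (\ref{relations}), and $\chi\circ m_\gamma=\chi$ for the lassos $\gamma$ around $0$ and $\eta_-$ with real tails.

The roots of $p(b,\cdot)$ are $b^2$ times those of $\tilde p(1/b,\cdot)$. When $b$ describes a large circle, their motion therefore consists of two rigid full turns and five half--turns of one pair. The first part acts as conjugation by $\rho^{\pm2}$, and we have just seen that neither part changes $\chi$. So $\chi\circ m_\gamma=\chi$ also holds when $\gamma$ is a large circle joined to $b_*$ by a vertical segment. These three loops generate $\pi_1(\mathbb{C}\setminus\{\eta_-,0,\eta_+\},b_*)$. By (a), $\chi$ factors through (\ref{quotient}). A group with at most $30$ elements thus maps onto a group of order $30$, and
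\[
\pi_1(\CP\setminus C')\simeq\mathbb{D}_{10}\times(\mathbb{Z}/3\mathbb{Z}).
\]

\begin{proof}[Proof of Lemma \ref{singCp}]
By (b), the only singular point of $\Gamma$ in $\mathbb{C}^2$ is the origin, of type $\bA_4$. The branch line misses it and is transverse to $\Gamma$. So in the chart $X=1$ the curve $C'$ has exactly two singular points, both of type $\bA_4$.

For the points on $X=0$, rewrite (\ref{formCp}) as
\[
81\,F'(a,Y,a-1/3)=\tilde p(a,w),\qquad w=3Y^2+a-3a^2.
\]
This chart contains the whole line except $(0:1:0)\notin C'$. For $a=0$ we get $9Y^4(1-12Y^2)$, so only the point $a=Y=0$ can be singular. Near it, $C'$ is given by $(w-\varphi(a))^2=a^5\psi(a)$, with $\psi(0)\neq0$. Here $\varphi(a)=O(a^2)$, because the part of lowest degree of $\tilde p$ is $w^2$. Thus $w-\varphi(a)=a+3Y^2+O(a^2)$ defines a smooth germ meeting $a=0$ with multiplicity $2$. By (d), the point is of type $\bA_9$, and its tangent is $a=0$.
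\end{proof}

\end{document}
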